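# A one-page proof of the KL-UCB regret bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garivier and Cappé proved a finite-time regret bound for KL-UCB that holds for all rewards in $[0,1]$ and is asymptotically optimal for Bernoulli rewards. We prove it from the concavity of the Bernoulli log-likelihood, the AM–GM inequality, one use of Markov's inequality, and linearity of expectation. The proof needs no peeling, no union bound over sample sizes, no Pinsker inequality, and no tail bound for the suboptimal arm. A small variation removes the factor $1+\varepsilon$ from the theorem while keeping its $O(\log\log n)$ remainder.

## 1. The theorem

There are $K\ge2$ arms with means $\mu_1,\dots,\mu_K$. Fix an optimal arm $*$ and write $\mu$ for its mean. In round $t$ the player pulls arm $A_t$ and receives $X_t\in[0,1]$. We assume only that

$$\mathbb E[X_t\mid A_1,X_1,\dots,A_{t-1},X_{t-1},A_t]=\mu_{A_t}.$$

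In the model of Garivier and Cappé [4], each arm has its own stream of independent rewards with a common mean. The assumption holds there because the next unread reward is independent of the history.

Let $N_b(t)$ be the number of pulls of arm $b$ in rounds $1,\dots,t$. Let $S_b(t)$ be their total reward, and let $\hat\mu_b(t)=S_b(t)/N_b(t)$. The expected regret is $\mathbb E R_n=\sum_b(\mu-\mu_b)\,\mathbb E N_b(n)$. With the convention $0\log0=0$, and for a parameter $c\ge0$, put

$$d(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q},\qquad f(t)=\log t+c\log\log t .$$

For $t\ge3$, the function $f$ is increasing and greater than $1$.

KL-UCB first pulls each arm once. In each round $t>K$ it pulls an arm maximizing

$$U_b(t)=\max\bigl\{q\in[0,1]:\ N_b(t-1)\,d(\hat\mu_b(t-1),q)\le f(t)\bigr\}.$$

Throughout, $a$ is an arm with $\mu_a<\mu$, and $D=d(\mu_a,\mu)\in(0,\infty]$.

**Theorem GC** ([4, Theorems 1 and 2]). *Let $c=3$. For every $\varepsilon>0$ and $n\ge2$,*

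$$\mathbb E N_a(n)\le(1+\varepsilon)\frac{\log n}{D}+C_1\log\log n+\frac{C_2(\varepsilon)}{n^{\beta(\varepsilon)}}. \tag{1}$$

*The positive constants may depend on $\mu_a$ and $\mu$, and $C_1$ does not depend on $\varepsilon$. Consequently,*

$$\limsup_{n\to\infty}\frac{\mathbb E R_n}{\log n}\le\sum_{a:\,\mu_a<\mu}\frac{\mu-\mu_a}{d(\mu_a,\mu)}. \tag{2}$$

We exclude $n=1$ only because $\log\log1$ is undefined. For Bernoulli rewards, (2) matches the lower bound of Lai and Robbins [10].

## 2. Previous work and what is new

The original proof [4] rests on a deviation inequality obtained by peeling. Maillard, Munos and Stoltz [12] treated the Bernoulli case independently. Cappé et al. [3] sharpened the bound to $\log n/D+O(\sqrt{\log n})$. Negative second-order terms of order $\log\log n$ are known for other policies, by much longer arguments [5, 9].

The simplest proofs I know are those of Lattimore and Szepesvári [11, Chapter 10] and Honda [8]. They use the exploration functions $\log(1+t\log^2t)$ and $\log t$ respectively, and they adapt directly to $c=3$. Both avoid peeling by comparing the indices with a level slightly below $\mu$. We keep that decomposition and replace the analysis of both of its parts.

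| Task | Proofs in [8, 11] | This proof |
|---|---|---|
| Basic estimate | Chernoff's bound with optimized exponent, inverted into a tail bound for $d(\hat\mu,\mu)$ | Markov's inequality, with no optimization or inversion |
| Facts about $d$ | Monotonicity and a Pinsker-type lower bound on $d(p,\mu)-d(p,x)$ | Concavity of the log-likelihood |
| Optimal arm | Sum over all sample sizes, and integrate a tail bound | Measure the length of one interval |
| Suboptimal arm | Re-index by sample size, choose a cutoff, apply a second concentration bound, sum a series | Take the expectation of a sum |

For a level $x\in(\mu_a,\mu)$, write

$$\eta=\mu-x,\qquad B=\log\frac{1-\mu_a}{1-x}>0 .$$

**Theorem A.** *Let $c=3$. For every $x\in(\mu_a,\mu)$ and $n\ge3$,*

$$d(\mu_a,x)\;\mathbb E N_a(n)\le f(n)+B+\frac B\eta .$$

The main contribution is the self-contained proof of Theorem A in Section 3. Dividing by $\log n$, letting $n\to\infty$, and then letting $x\uparrow\mu$ gives (2). Section 4 obtains the exact form (1) by choosing $x$.

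Section 5 is not needed for Theorem GC. It shows that the same argument gives (1) with $\varepsilon=0$, a bound I have not seen for this algorithm, and that it covers every $c\ge0$. The variants for unbounded exponential families in [4, Section 4] use a different index and are not treated here.

**Credit for the ingredients.** Integrating over a parameter, as in Lemma 1, is the method of mixtures [14]. It is used for KL confidence bounds in [1, 13], at a cost that grows with the sample size. Using concavity to find many parameters nearly as good as the best one is an idea of Blum and Kalai [2]. The AM–GM step is Hoeffding's convexity bound [7], also used in [4]. Lemma 2 adapts Wald's computation of the expected length of a sequential test [15]. Its identity (6) is standard in proofs of bandit *lower* bounds [6].

Two observations make these ingredients sufficient. First, a slack $\eta$ yields an interval of parameters of length $\eta$, whatever the sample size. Second, the KL-UCB rule caps one fixed log-likelihood ratio, so Wald's identity also gives the *upper* bound.

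## 3. Proof of Theorem A

Whatever the reward distributions, define the Bernoulli log-likelihood

$$\ell_{b,t}(q)=S_b(t)\log q+\bigl(N_b(t)-S_b(t)\bigr)\log(1-q).$$

It is concave in $q$. Once arm $b$ has been pulled, $N_b(t)\,d(\hat\mu_b(t),q)=\ell_{b,t}(\hat\mu_b(t))-\ell_{b,t}(q)$. Hence $\hat\mu_b(t)$ maximizes $\ell_{b,t}$, and

$$U_b(t)\ \text{ is the largest } q \text{ with }\ \ell_{b,t-1}(q)\ge\max\ell_{b,t-1}-f(t). \tag{3}$$

Call round $t$ **bad** if $t>K$ and $U_*(t)<x$. Let $Z$ be the number of bad rounds up to time $n$. The next two lemmas hold for every $c\ge0$.

**Lemma 1.** *For $t>K$, we have $\mathbb P(t\text{ is bad})\le e^{-f(t)}/\eta$.*

*Proof.* If $\mu=1$, then almost surely arm $*$ always pays $1$, its index is $1$, and no round is bad. So assume $\mu<1$, and write $\ell=\ell_{*,t-1}$ and $m=\hat\mu_*(t-1)$.

Fix $q\in(0,1)$. The process $\exp(\ell_{*,s}(q)-\ell_{*,s}(\mu))$ equals $1$ at $s=0$ and changes only when arm $*$ is pulled. A pull with reward $X$ multiplies it by

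$$\Bigl(\frac q\mu\Bigr)^{X}\Bigl(\frac{1-q}{1-\mu}\Bigr)^{1-X}\le X\,\frac q\mu+(1-X)\,\frac{1-q}{1-\mu},$$

where the inequality is AM–GM. The right side has conditional mean $1$. So the process has expectation at most $1$, and Markov's inequality gives

$$\mathbb P\bigl(\ell(q)-\ell(\mu)>z\bigr)\le e^{-z}\qquad\text{for every } z. \tag{4}$$

Suppose $t$ is bad. By (3), $m<x$ and $\ell(m)-\ell(x)>f(t)$. The slope of a chord of a concave function can only decrease when its endpoints move to the right. Comparing the chords over $[m,x]$ and $[q,\mu]$ therefore gives

$$\ell(q)-\ell(\mu)>\frac{\mu-q}{x-m}\,f(t)\qquad\text{for all } q\in(m,\mu). \tag{5}$$

The fraction is at least $1$ for $q\in(m,m+\eta)$, an interval of length $\eta$. Thus

$$\eta\,\mathbf 1\{t\text{ is bad}\}\le\int_0^1\mathbf 1\{\ell(q)-\ell(\mu)>f(t)\}\,dq .$$

Take expectations and apply (4) under the integral. ∎

**Lemma 2.** *For $n\ge3$, we have $d(\mu_a,x)\,\mathbb E N_a(n)\le f(n)+B+B\,\mathbb EZ$.*

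*Proof.* Let $L_t=\ell_{a,t}(\mu_a)-\ell_{a,t}(x)$. This process starts at $0$ and changes only when arm $a$ is pulled. A pull with reward $X$ adds

$$X\log\frac{\mu_a}{x}+(1-X)B .$$

(If $\mu_a=0$, then $X=0$ almost surely and the first term is $0$.) This increment is at most $B$, and its conditional mean is $d(\mu_a,x)$. Summing over rounds gives

$$\mathbb E L_n=d(\mu_a,x)\,\mathbb E N_a(n). \tag{6}$$

Suppose $a$ is pulled in a round $t\le n$ that is not bad. We claim that $L_{t-1}\le f(n)$. If $t\le K$, then $L_{t-1}=0$. Otherwise $\mu_a<x\le U_*(t)\le U_a(t)$, so concavity and (3) give

$$\ell_{a,t-1}(x)\ge\min\bigl\{\ell_{a,t-1}(\mu_a),\ \ell_{a,t-1}(U_a(t))\bigr\}\ge\ell_{a,t-1}(\mu_a)-f(t).$$

This proves the claim.

So every such pull leaves $L$ at most $f(n)+B$. After the last one (or from the start, if there is none), $L$ changes only in bad rounds, and it rises by at most $B$ in each. Hence $L_n\le f(n)+B+BZ$. Take expectations and use (6). ∎

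*Proof of Theorem A.* For $c=3$, Lemma 1 gives

$$\eta\,\mathbb EZ\le\sum_{t\ge3}\frac1{t\log^3t}\le\frac13+\int_3^\infty\frac{dt}{t\log^3t}<\frac13+\frac12<1 .$$

Substitute this into Lemma 2. ∎

## 4. Recovering the exact form (1)

Assume first that $\mu<1$ and $n\ge3$. We may take $\varepsilon\le1$, since the constants for $\varepsilon=1$ serve for all larger $\varepsilon$. By continuity, choose $x\in(\mu_a,\mu)$ with $d(\mu_a,x)=D/(1+\varepsilon/2)$, and set

$$C_1=\frac{9}{2D},\qquad C_2=\frac{B+B/\eta}{d(\mu_a,x)},\qquad \beta=\frac{\varepsilon}{2DC_2}.$$

Theorem A gives

$$\mathbb E N_a(n)\le\Bigl(1+\frac\varepsilon2\Bigr)\frac{\log n}D+C_1\log\log n+C_2 .$$

The inequality $1\le u+e^{-u}$ at $u=\beta\log n$ shows that

$$C_2\le\frac\varepsilon2\,\frac{\log n}{D}+C_2\,n^{-\beta}.$$

Together these give (1).

**Boundary cases.** If $\mu=1$, then $D=\infty$ and $Z=0$ almost surely. Lemma 2 reads

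$$\mathbb E N_a(n)\le\frac{f(n)+B}{\mu_a\log(\mu_a/x)+(1-\mu_a)B}.$$

As $x\uparrow1$ we have $B\to\infty$, so $\mathbb E N_a(n)\le1/(1-\mu_a)$. This gives (1) for $n\ge3$ with $C_1=1/((1-\mu_a)\log\log3)$ and $C_2=\beta=1$.

To include $n=2$ in either case, keep $\beta$ and replace $C_2$ by $\max\{C_2,\,2^\beta(1+C_1)\}$. This suffices because $N_a(2)\le1$ and $\log\log2>-1$. Theorem GC is proved. ∎

**Size of the constants.** Let $\mu<1$. For $q\in(\mu_a,\mu)$,

$$\frac{\partial}{\partial q}d(\mu_a,q)=\frac{q-\mu_a}{q(1-q)}\le\frac1{1-\mu}.$$

Integrating gives

$$d(\mu_a,x)\ge D-\frac{\eta}{1-\mu}\qquad\text{and}\qquad(1-\mu)D\le\mu-\mu_a. \tag{7}$$

Our choice of $x$ therefore has $\eta\ge(1-\mu)D\varepsilon/3$. As $\varepsilon\to0$, we get $C_2=O(\varepsilon^{-1})$ and $1/\beta=O(\varepsilon^{-2})$. The proof in [4] gives $C_2=O(\varepsilon^{-2})$ with $\beta$ of order $\varepsilon^2$, so nothing is lost in the order of dependence on $\varepsilon$.

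## 5. Two refinements

Only the final integration in Lemma 1 needs to change.

**Theorem B.** *Let $\mu<1$, $x\in(\mu_a,\mu)$ and $n\ge3$.*

*(i) If $c=3$, then*

$$d(\mu_a,x)\,\mathbb E N_a(n)\le f(n)+B\bigl(10+9\log(1/\eta)\bigr). \tag{8}$$

*In particular, with $B_*=\log\frac{1-\mu_a}{1-\mu}$,*

$$\mathbb E N_a(n)\le\frac{f(n)+1}{D}+\frac{2B_*}{D}\Bigl(10+9\log\frac{1+f(n)}{(1-\mu)D}\Bigr)=\frac{\log n}{D}+O(\log\log n). \tag{9}$$

*(ii) For every $c\ge0$,*

$$d(\mu_a,x)\,\mathbb E N_a(n)\le f(n)+B+\frac{4B}{\eta^2}.$$

Part (ii) gives asymptotic optimality for Bernoulli rewards at $c=0$, the value recommended in [4] for practical use. That conclusion is already in Honda [8], whose remainder is of order $\eta^{-4}$.

*Proof of (i).* Use the notation of Lemma 1, and put $\delta=f(t)>1$. Suppose $t$ is bad, and let $g=\mu-m\in(\eta,\mu]$. For $r\in(ge^{-1/\delta},g)$, inequality (5) gives

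$$\ell(\mu-r)-\ell(\mu)>\frac rg\,\delta>\delta e^{-1/\delta}\ge\delta-1 .$$

This interval of values of $r$ lies in $(\eta/e,\mu)$ and has mass $1/\delta$ under the measure $dr/r$. Hence

$$\frac1\delta\,\mathbf 1\{t\text{ is bad}\}\le\int_{\eta/e}^{\mu}\mathbf 1\{\ell(\mu-r)-\ell(\mu)>\delta-1\}\,\frac{dr}r .$$

Taking expectations and using (4),

$$\mathbb P(t\text{ is bad})\le e\,f(t)\,e^{-f(t)}\log(e/\eta).$$

Since $\log u\le u/e$, we have $e f(t)\le(e+3)\log t$. Therefore

$$\mathbb EZ\le(e+3)\log(e/\eta)\sum_{t\ge3}\frac1{t\log^2t}\le\frac{e+3}{\log2}\,\log(e/\eta)\le9\log(e/\eta).$$

Lemma 2 now gives (8).

For (9), choose $\eta=(1-\mu)D/(1+f(n))$. By (7), the level $x=\mu-\eta$ lies in $(\mu_a,\mu)$ and satisfies

$$\frac1{d(\mu_a,x)}\le\frac{1+1/f(n)}{D}.$$

Substitute this into (8), and use $B\le B_*$ and $1+1/f(n)\le2$. ∎

*Proof of (ii).* In a bad round, the fraction in (5) is at least $1+\eta/2$ for all $q\in(m,m+\eta/2)$, because $x-m\le1$. Also $f(t)\ge\log t$. Hence

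$$\frac\eta2\,\mathbf 1\{t\text{ is bad}\}\le\int_0^1\mathbf 1\bigl\{\ell(q)-\ell(\mu)>(1+\eta/2)\log t\bigr\}\,dq .$$

By (4), $\mathbb P(t\text{ is bad})\le(2/\eta)\,t^{-1-\eta/2}$. Summing over $t\ge3$ gives $\mathbb EZ\le4/\eta^2$, and Lemma 2 finishes the proof. ∎
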